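\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bp}{\noindent\textbf{Proof }}
\newcommand{\ep}{\hspace{\stretch{1}}$\square$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\title{A Characterization of the Level Sets of Differentiable Maps of Maximal Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

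\begin{abstract}
We prove that a plane set is a level set of an everywhere differentiable function with non-vanishing gradient if and only if it is closed, contains no Jordan curve, and near each of its points consists of an odd number of arcs leaving the point in one direction and an odd number leaving it in the opposite direction. This solves a problem of M.~Elekes. More generally, for all $1\le m<n$ we characterize the level sets of the everywhere differentiable maps $\RR^n\to\RR^m$ of rank $m$.
\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 26B10; Secondary 26B05, 57R35}}
\insert\footins{\footnotesize{Key Words: Implicit Function Theorem, level set, non-vanishing gradient, submersion}}

\section*{Introduction}

The Inverse Function Theorem remains true for everywhere differentiable maps whose derivative is not assumed continuous (S. and M. Radulescu \cite{RR}). The Implicit Function Theorem does not: Z.~Buczolich \cite{Bu} found a differentiable function on the plane with non-vanishing gradient whose zero set consists of the line $y=0$ and the parabolas $y=\pm x^2$. M.~Elekes \cite{El} proved that the level sets of such functions are always made up of arcs with tangents, and are locally homeomorphic to a union of finitely many open segments through a point. He asked for a characterization of these sets.

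We answer this question in Theorem~\ref{plane}. The main work is to show that a few necessary conditions suffice, however irregularly the tangents vary. In Theorem~\ref{main} we solve the same problem for maps $\RR^n\to\RR^m$ of rank $m$, for all $m<n$. It turns out that the finite branching found by Elekes is peculiar to the plane: for $n\ge3$ a level set need not even be locally connected.

The analogous question for smooth maps and smooth submanifolds was studied by G.~Hector and D.~Peralta-Salas \cite{HP}, where earlier work is also surveyed. Our condition for $m=1$ extends theirs for hypersurfaces. For $m\ge2$ the answers differ. They show that no knot is a level set of a smooth map $\RR^3\to\RR^2$ of rank $2$, whereas every smooth knot is a level set of a differentiable one.

Sections~\ref{secnec} and~\ref{secreal} settle the case $m=1$. Pushing critical points to infinity, as we do there, is a classical device (see \cite{Ph,HP}). For $m\ge2$ we first build a map with a suitable derivative on the given set (Section~\ref{secfirst}), and then remove its singularities elsewhere (Sections~\ref{secholes} and~\ref{secrest}). Here we use holonomic approximation \cite{EM}, and we connect fibres by thin tubes, an idea from the constructions of monotone maps by D.~Wilson \cite{Wi} and J.~Walsh \cite{Wa}.

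\section*{Preliminaries}

A \textsl{submersion} is a map from an open subset of $\RR^n$ to $\RR^m$ that has a derivative of rank $m$ at every point. We do not assume that the derivative is continuous. \textsl{Smooth} means $C^\infty$. The space $\EE$ of surjective linear maps $\RR^n\to\RR^m$ is connected for $m<n$. We write $B(x,r)$ for open balls and $B^k$ for the open unit ball of $\RR^k$. An arc starting from $x$ has a \textsl{half-tangent} at $x$ if the half-line from $x$ through $y$ converges as $y\to x$ along the arc. A \textsl{ray} is a path $[0,\infty)\to\RR^n$ tending to infinity. A ray in an open set can be replaced by a smoothly embedded one.

We use the following standard facts, in which $n\ge2$.
\begin{enumerate}[(F1)]
\item If an unbounded connected set is covered by bounded connected open subsets of $D$ that form a locally finite family in $\RR^n$, then $D$ contains a ray. (Apply K\"onig's lemma to the intersection graph.)
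\item A compactly supported diffeomorphism of a connected open set can move a point to any other point, and a smooth closed ball into any non-empty open subset.
\item Let $L$ be a smoothly embedded ray, possibly with a smooth closed ball attached at its initial point, and let $O\supset L$ be open. Then there is a smooth embedding $\RR^n\to\RR^n\sm L$ that maps $O$ into $O$ and is the identity outside $O$.
\item A closed set of $(n-1)$-dimensional Hausdorff measure zero does not separate any connected open set. If $n\ge3$, then a locally finite family of paths can be made into disjoint smooth arcs by an arbitrarily small perturbation.
\end{enumerate}

We also need the relative Holonomic Approximation Theorem \cite[Theorem 3.1.1 and the remarks on it]{EM} for first derivatives.

\medskip
\noindent\textbf{Theorem HA } \textit{Let $L$ be a subcomplex of positive codimension of a triangulation of an open set $V\subset\RR^n$. Let $F$ and $\Phi$ be smooth maps from a neighbourhood of $L$ to $\RR^m$ and to the $m\times n$ matrices, with $\Phi=F'$ near a subcomplex $L_0\subset L$. For every continuous $\e:V\to(0,\infty)$ there are a diffeomorphism $h$ of $V$ and a smooth map $\tilde F$ defined near $h(L)$ such that $|h-\mathrm{id}|$, $|\tilde F-F|$ and $\|\tilde F'-\Phi\|$ are less than $\e$, while $h=\mathrm{id}$ and $\tilde F=F$ near $L_0$.}

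\section{The results}

\begin{definition}\upshape
A set $H\subset\RR^2$ is an \textsl{odd star} at $x\in H$ if a neighbourhood of $x$ in $H$ is the union of finitely many arcs starting from $x$ such that
\begin{enumerate}[(i)]
\item the arcs are disjoint apart from $x$, and each has a half-tangent at $x$,
\item these half-tangents are two opposite half-lines, and each of the two belongs to an odd number of the arcs.
\end{enumerate}
\end{definition}

\begin{theorem}\label{plane}
A set $H\subset\RR^2$ is a level set of a differentiable function $f:\RR^2\to\RR$ with non-vanishing gradient if and only if it is closed, contains no Jordan curve, and is an odd star at each of its points.
\end{theorem}

\begin{theorem}\label{main}
Let $1\le m<n$. A set $H\subset\RR^n$ is a level set of a submersion $f:\RR^n\to\RR^m$ if and only if it is closed and there are $m$-dimensional linear subspaces $N_x$ $(x\in H)$ and a continuous map $u:\RR^n\sm H\to S^{m-1}$ with the following properties.
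\begin{enumerate}[(a)]
\item For every $x\in H$, the orthogonal projection $\Pi_x$ onto $N_x$ satisfies $|\Pi_x(y-x)|=o(|y-x|)$ as $y\to x$, $y\in H$.
\item For every $x\in H$, the map $u$ has degree $\pm1$ on the small spheres about $x$ in the plane $x+N_x$.
\item If $m=1$, then every component of $\RR^n\sm H$ contains a ray.
\end{enumerate}
If $m=1$, then $f$ can be chosen smooth outside $H$ and with $|f'|=1$ on $H$.
\end{theorem}

By (a), the small spheres in (b) avoid $H$. For $m=1$ they consist of two points, and (b) says that $u$ takes different values at them.

\begin{corollary}\label{cor}\
\begin{enumerate}[(i)]
\item Let $2\le m<n$, and let $g:\RR^n\to\RR^m$ be continuous, with a derivative of rank $m$ at each of its zeros. Then $\{g=0\}$ is a level set of a submersion $\RR^n\to\RR^m$. In particular, every smooth link in $\RR^3$ is a level set of a submersion $\RR^3\to\RR^2$.
\item For all $n\ge3$ and $1\le m<n$, some submersion $\RR^n\to\RR^m$ has a level set that is not locally connected.
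\end{enumerate}
\end{corollary}

It is enough to consider zero sets. The empty set is the zero set of $(e^{x_1},x_2,\dots,x_m)$, so from now on $H$ is closed and non-empty. We put
\[
k=n-m,\qquad \Om=\RR^n\sm H,\qquad d(y)=\dist(y,H),\qquad T_x=N_x^\perp .
\]

\section{The conditions are necessary}\label{secnec}

\begin{lemma}\label{necessary}
The zero set of a submersion $f:\RR^n\to\RR^m$ satisfies (a)--(c).
\end{lemma}

\bp
Take $N_x=(\ker f'(x))^\perp$ and $u=f/|f|$. Then (a) and (b) follow from $f(y)=f'(x)(y-x)+o(|y-x|)$. Let $m=1$, and let $y$ lie in a component $D$ of $\Om$ with, say, $f(y)>0$. The component of $\{f>f(y)/2\}$ containing $y$ is unbounded, since $f$ has no local maximum. Its closure lies in $D$, so it has a locally finite cover by balls in $D$, and (F1) applies.
\ep

From now on we assume (a)--(c). The degree condition forces $H$ to fill its tangent planes.

\begin{lemma}\label{distance}
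Let $x\in H$, and let $p(y)$ be any point of $H$ nearest to $y$. Then $y-p(y)=\Pi_x(y-x)+o(|y-x|)$ as $y\to x$. In particular, $d(y)=|\Pi_x(y-x)|+o(|y-x|)$.
\end{lemma}

\bp
Put $t=|y-x|$ and $\xi=(y-x)-\Pi_x(y-x)$, and fix $\e>0$. For $0\le\lambda\le1$ consider the sphere of radius $\e t$ about $x+\lambda\xi$ in the plane $x+\lambda\xi+N_x$. If $t$ is small, these spheres avoid $H$ by (a). So $u$ has degree $\pm1$ on the last one, and the disc it bounds meets $H$. Hence $d(y)\le|\Pi_x(y-x)|+o(t)$. On the other hand $|p(y)-x|\le2t$, so (a) gives $\Pi_x(y-p(y))=\Pi_x(y-x)+o(t)$. By Pythagoras' theorem, the component of $y-p(y)$ in $T_x$ is $o(t)$.
\ep

We say that $y$ tends to $x\in H$ \textsl{non-tangentially} if $y\to x$ in $\Om$ and $d(y)/|y-x|$ stays bounded away from $0$.

\section{Real valued functions}\label{secreal}

\begin{statement}\label{real}
Let $m=1$. There is a smooth function $h:\Om\to(0,\infty)$ without critical points such that $h(y)=d(y)+o(|y-x|)$ as $y\to x$, for every $x\in H$.
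\end{statement}

\bp
In the $i$th component of $\Om$ choose a smoothly embedded ray outside $B(0,i)$. The union of these rays is closed, so it has an open neighbourhood $O$ with $\ol O\subset\Om$.

Let $d_1(y)=\min(d(y),e^{-|y|})$, and let $w$ be smooth on $\Om$ with $d_1/(1+d_1)\le w\le d_1$. The sets $\{w\ge t\}$, $t>0$, are compact, and $w/d\to1$ at every point of $H$. Put $t_0=1$ and choose regular values $1>t_1>t_2>\dots$ of $w$ with $t_j\to0$ and $t_{j+1}/t_j\to1$.

Fix a component $D$ of $\Om$, with ray $L$ starting from $p$. Let $l$ be the least index with $t_l<w(p)$. For $j\ge l$ take the component of $\{w\ge t_j\}$ containing $p$, and add those components of its complement in $D$ that are relatively compact in $D$. We get compact connected manifolds $K_j$ that exhaust $D$, with $K_j\subset\inter K_{j+1}$ and $w=t_j$ on $\partial K_j$. The segment from a point of $K_j$ to a nearest point of $H$ meets $\partial K_j$, so
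\begin{equation}\label{dK}
d\ge t_j\quad\text{on }K_j\qquad(j\ge l).
\end{equation}
Let $K_{l-1}\subset O\cap\inter K_l$ be a small closed ball about $p$.

By construction, every component of $K_{j+1}\sm\inter K_j$ meets both $\partial K_j$ and $\partial K_{j+1}$. A compact connected cobordism with two non-empty ends carries a Morse function that is constant and regular on the ends and has no critical point of index $0$ or $n$ (see \cite[Theorem 8.1]{Mi}). Gluing such functions, we obtain a Morse function $h_0>0$ on $D$ with distinct critical values and with $\{h_0\ge t_j\}=K_j$ for $j\ge l-1$. Its only local extremum is a maximum at $p$. We do this in every component.

We claim that $h_0=d+o(|y-x|)$ at each $x\in H$. On $K_{j+1}\sm K_j$ we have $h_0\le t_j\le(t_j/t_{j+1})d$ by (\ref{dK}), and $j\to\infty$ as $d\to0$. So $h_0\le(1+o(1))d$ as $y\to x$, and it remains to prove the reverse inequality for non-tangential approach. Let $\nu\in N_x$ be a unit vector, and let $y\to x$ with $\lambda:=\langle y-x,\nu\rangle\ge\e|y-x|$. For a small fixed $s_0$, the segment from $y$ to $y+s_0\nu$ lies in a fixed truncated cone that meets $H$ only at its vertex $x$. By Lemma~\ref{distance}, $w\ge(1-o(1))\lambda$ on the whole segment. Its endpoint stays in a fixed compact subset of one component $D$. Hence $y\in K_j$ for some $j$ with $t_j\ge(1-o(1))\lambda$, which proves the claim. Note that we used only the equalities $\{h_0\ge t_j\}=K_j$.

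Next we show that for $0<t<h_0(p)$ the level set $\{h_0=t\}$ in $D$ is connected. The compact set $X=D\cap\{h_0\ge t\}$ is connected, as $p$ is the only local maximum. Suppose that $\RR^n\sm X$ has a bounded component $Y$. The other components of $\Om$ are unbounded, so $Y$ avoids them. By (b), every point of $H$ is in the closure of one of them, so $Y$ avoids $H$ too. Then $\ol Y\subset D$, and $h_0$ has a local minimum in $Y$, which is impossible. Thus $\RR^n\sm X$ is connected. Since $\RR^n$ is unicoherent, the level set $\partial X$ is connected. It clearly meets $L$.

Surround the critical values of the saddles in $D$ by disjoint open intervals containing no $t_j$. By (F2), a compactly supported diffeomorphism of the preimage of such an interval moves a point of $L$ to the saddle. Composing $h_0$ with all these diffeomorphisms, we obtain a function with the same sets $K_j$ whose critical points all lie on the rays. Finally we compose it with embeddings that omit the rays and are the identity outside $O$, as in (F3). The result is $h$.
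\ep

Let $\nu_x\in N_x$ be the unit vector pointing to the side where $u=1$. Put $f=uh$ on $\Om$ and $f=0$ on $H$. By (a), (b) and Lemma~\ref{distance} we have $f(y)=\langle y-x,\nu_x\rangle+o(|y-x|)$ at each $x\in H$. This proves Theorem~\ref{main} for $m=1$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{plane} }
By the Schoenflies theorem, finitely many arcs from a point, otherwise disjoint, can be straightened by a homeomorphism of the plane. So they cut suitable small neighbourhoods of the point into sectors.

Let $H=\{f=0\}$. A Jordan curve in $H$ would enclose a local extremum of $f$. By the theorem of Elekes \cite[Theorem 1.2]{El} quoted in the Introduction, a neighbourhood of $x$ in $H$ is a finite union of arcs from $x$, otherwise disjoint. By (a), each arc stays on one side of the normal line near $x$, and has a half-tangent perpendicular to it. Straighten these arcs together with two short normal segments. The sign of $f$ changes across every arc, since no point of $H$ is a local extremum, and it is opposite on the two segments. So the number of arcs on each side is odd.

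Conversely, let $H$ satisfy the conditions. Then (a) holds, with $N_x$ perpendicular to the half-tangents. The number of arcs at each point is even, so near every point of the plane there are exactly two ways to colour the complement of $H$ by $\pm1$ with the colour changing across each arc. These local colourings form a double covering of $\RR^2$, which must be trivial. This gives $u$, and (b) holds because the two numbers of arcs are odd.

Finally, $H$ is a locally finite graph without cycles. A finite graph without cycles does not separate the plane, so every component $D$ of $\Om$ is unbounded. Take a locally finite cover of the plane by bounded open sets, each of which $H$ cuts into finitely many pieces. Applying (F1) to the pieces in $D$ we get (c), and Theorem~\ref{main} provides $f$.
\ep

\section{A map with the right derivative on $H$}\label{secfirst}

In the rest of the proof $2\le m<n$. In particular $n\ge3$.

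\begin{statement}\label{first}
There is a continuous map $g:\RR^n\to\RR^m$ with $0<|g|\le2d$ on $\Om$ and $g=0$ on $H$ such that for every $x\in H$
\begin{enumerate}[(i)]
\item $g'(x)$ exists and has kernel $T_x$,
\item if $y\to x$ non-tangentially, then eventually $g$ is smooth near $y$, and $g'(y)\to g'(x)$.
\end{enumerate}
Moreover, $H$ does not separate any connected open set.
\end{statement}

We first need a smooth version of the vector field $y-p(y)$.

\begin{lemma}\label{field}
There is a smooth map $\omega:\Om\to\RR^n$ with $|\omega|\le2d$ such that for every $x\in H$ we have $\omega(y)=\Pi_x(y-x)+o(|y-x|)$ as $y\to x$, and $\omega'(y)\to\Pi_x$ as $y\to x$ non-tangentially.
\end{lemma}

\bp
By \cite[VI, Theorem 2]{St} there is a smooth function $\Delta$ on $\Om$ with bounded gradient and $cd\le\Delta\le d/2$, where $c>0$. Let $p$ be a Borel choice of nearest points, and let $\varphi\ge0$ be a smooth even function of integral $1$ supported in $B^n$. Put
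\[
\omega(y)=\int(y'-p(y'))\,\Delta(y)^{-n}\varphi\Big(\frac{y'-y}{\Delta(y)}\Big)\,dy'.
\]
This averaging reproduces affine maps, and the gradient of the kernel in $y$ is $O(d(y)^{-n-1})$. By Lemma~\ref{distance}, $\omega(y)-\Pi_x(y-x)$ is therefore $o(|y-x|)$, and its derivative is $o(|y-x|)/d(y)$.
\ep

Say that $G\subset\Om$ \textsl{captures} $x\in H$ if every sequence tending to $x$ non-tangentially is eventually in $G$. Then the set
\[
G^\flat=\{y\in\Om:B(y,d(y)/2)\subset G\}
\]
also captures $x$. It is closed in $\Om$ and lies in $\inter G$.

\begin{lemma}\label{pieces}
$H$ is a union of compact sets $K_1,K_2,\dots$, each contained in a $k$-dimensional Lipschitz graph, and there are linear isometries $J_i:\RR^m\to\RR^n$ and open sets $G_i\subset\Om$ such that
\begin{enumerate}[(i)]
\item for every $x\in K_i$, the map $J_i^*\Pi_x$ is surjective and $G_i$ captures $x$,
\item on $G_i$ the map $J_i^*\omega$ does not vanish and is homotopic to $u$ in $\RR^m\sm\{0\}$.
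\end{enumerate}
\end{lemma}

\bp
For a linear isometry $J$ and $\delta>0$ consider the set of those $x\in H$ for which
\begin{equation}\label{cone}
|J^*(y-x)|\le|y-x|/10\qquad\text{for all }y\in H\cap B(x,\delta),
\end{equation}
and the map $v\mapsto u(x+\frac\delta2Jv)$ of $S^{m-1}$ has degree $+1$. This set is closed. By (a) and (b) these sets cover $H$, even if $J$ and $\delta$ run through countable dense sets. Cut them into compact pieces of diameter less than $\delta/100$. These are the $K_i$, and by (\ref{cone}) they lie in Lipschitz graphs over $\ker J^*$.

Fix a piece $K$ and a point $x\in K$. By (\ref{cone}) and Lemma~\ref{distance} we have $\|J^*(I-\Pi_x)\|\le1/10$. Transposing, we get
\begin{equation}\label{positive}
\langle J^*\Pi_xJv,v\rangle=|\Pi_xJv|^2>0\qquad(v\ne0),
\end{equation}
so $J^*\Pi_x$ is surjective, with kernel $T_x$. Write $v(y)=J^*\omega(y)/|J^*\omega(y)|$. Let $G$ be the open set of those $y\in\Om$ for which $\dist(y,K)<\delta/100$, $J^*\omega(y)\ne0$, and the segment from $y$ to $y+\frac\delta2Jv(y)$ avoids $H$.

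On $G$, the map $u$ is homotopic to $u(y+\frac\delta2Jv(y))$. Moving the first $y$ linearly to $x$, we see from (\ref{cone}) that this is homotopic to $u(x+\frac\delta2Jv(y))$. A self-map of the sphere of degree $1$ is homotopic to the identity, so the last map is homotopic to $v$. This proves (ii).

Suppose that $y_l\notin G$ and $y_l\to x$ non-tangentially. Put $t_l=|y_l-x|$. We may assume that $(y_l-x)/t_l\to\xi\notin T_x$, so that $v(y_l)\to v_0=J^*\Pi_x\xi/|J^*\Pi_x\xi|$. For large $l$ there is then a point $y_l+s_lJv(y_l)\in H$ with $0\le s_l\le\delta/2$. By (\ref{cone}) we have $s_l\le2t_l$, so we may assume that $s_l/t_l\to s\ge0$. Now (a) gives $J^*\Pi_x\xi+sJ^*\Pi_xJv_0=0$. Taking the inner product with $v_0$ contradicts (\ref{positive}). So $G$ captures $x$.
\ep

\noindent\textbf{Proof of Statement~\ref{first} }
Since $k\le n-2$, the last assertion follows from Lemma~\ref{pieces} and (F4). Put $K_{<i}=\bigcup_{j<i}K_j$ and
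\[
Z_i=\{y\in G_i:d(y)<1/i,\ d(y)<\dist(y,K_{<i})^2\}.
\]
This open set captures every point of $K_i\sm K_{<i}$. Starting from $g_0=u$, we define maps $g_i:\Om\to\RR^m\sm\{0\}$ homotopic to $u$. On $Z_i$ there is a homotopy from $g_{i-1}$ to $J_i^*\omega$. Cutting it off with a Urysohn function, we get a map $g_i$ that equals $J_i^*\omega$ on $Z_i^\flat$ and $g_{i-1}$ outside $Z_i$.

The $Z_i$ are locally finite in $\Om$, so the $g_i$ stabilize to a continuous map $g$. Wherever $|g|>2d$, scale $g$ down to length $2d$, and put $g=0$ on $H$.

Let $x\in K_i\sm K_{<i}$. The set $Z_i^\flat\cap\{y:d(y)\ge|y-x|^2\}$ captures $x$ and avoids $Z_j$ for all $j>i$. So $g=J_i^*\omega$ on this set, whose interior also captures $x$. By Lemma~\ref{field}, $g(y)=J_i^*\Pi_x(y-x)+o(|y-x|)$ and $g'(y)\to J_i^*\Pi_x$ for non-tangential approach. Along a sequence with $d(y)=o(|y-x|)$, both $g(y)$ and $\Pi_x(y-x)$ are $o(|y-x|)$. Hence $g'(x)=J_i^*\Pi_x$.
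\ep

\section{Holes can be filled}\label{secholes}

\begin{definition}\upshape
A continuous map $F:V\to\RR^m$ on an open set $V\subset\RR^n$ is \textsl{perforated} if it is a smooth submersion outside a locally finite family of disjoint smooth closed balls, called its \textsl{holes}. A \textsl{source} of a map $F$ over an open set $W\subset\RR^m$ is an open set $P\subset V$ with smooth coordinates $(v,z)\in W\times B^k$ in which $F$ is the projection $\pi(v,z)=v$. We write $P(a)=W\times\{|z|<a\}$. A source of a perforated map is required to avoid the holes.
\end{definition}

\begin{lemma}\label{perforate}
Let $F:V\to\RR^m$ be continuous, and a smooth submersion near a relatively closed set $A\subset V$. Suppose that near $A$ the derivative $F'$ agrees with a continuous map $\Phi:V\sm S\to\EE$, where $S\subset V\sm A$ is closed and discrete in $V$. Then for every continuous $\e:V\to(0,\infty)$ there is a perforated map $G$ with $|G-F|<\e$ and $G=F$ near $A$. Its holes avoid $A$, and the diameter of each is less than the minimum of $\e$ on it.
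\end{lemma}

\bp
We may assume that $F$ and $\Phi$ are smooth. Take a fine triangulation of $V$ whose $(n-1)$-skeleton $L$ avoids $S$, such that $\Phi=F'$ near every $n$-simplex that meets $A$. Apply Theorem HA, with $L_0$ the union of the boundaries of these simplices. As $\EE$ is open, we may assume that $\tilde F$ is a submersion near $h(L)$. Put $G=F$ on the $n$-simplices that meet $A$. For any other $n$-simplex $\sigma$, let $G$ on $h(\sigma)$ be a convex combination of $\tilde F$ and $F$ that equals $\tilde F$ near the boundary. Then $G$ is a smooth submersion outside one smooth ball in the interior of each such $h(\sigma)$.
\ep

If $F$ is perforated, then $F'$, taken outside slightly enlarged holes, extends radially to these balls minus their centres. This will be one way of obtaining $\Phi$. The next lemma distributes the holes among given sources.

\begin{lemma}\label{distribute}
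In the situation of Lemma~\ref{perforate}, suppose that $V=\inter A\cup E\cup\bigcup_iV_i$, where $E$ is open, and $(V_i)$ is a locally finite family of connected open sets with each $V_i\sm A$ relatively compact in $V$. Let $W_i\supset F(V_i)$ be open. Let $P_i\subset V_i\cap A$ be non-empty open sets with finitely many components, such that $\ol{P_i}\cap V_j=\emptyset$ for $i\ne j$.

Then we can choose $G$ and disjoint connected open sets $U_i$ so that $P_i\subset U_i\subset V_i$ and $G(U_i)\subset W_i$, each $U_i$ contains finitely many holes and avoids the others, and the remaining holes lie in $E$.
\end{lemma}

\bp
Write $V\sm\inter A$ as a union of a relatively closed set $Y\subset E$ and compact sets $Y_i\subset V_i$. Enlarge $Y_i$ to a compact connected set $X_i\subset V_i$ that meets every component of $P_i$. If $\e$ is small enough, then every hole meeting $Y$ lies in $E$, and $V_i\cap G^{-1}(W_i)$ contains $X_i$ and all holes that meet $X_i$.

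Assign each hole not contained in $E$ to an index $i$ for which it meets $Y_i$. Inside $V_i\cap G^{-1}(W_i)$ join these holes and the components of $P_i$ by finitely many arcs, going round the other holes. By (F4) we can make the arcs disjoint. Let $U_i$ be the union of $P_i$ and a thin neighbourhood of these holes and arcs.
\ep

The key step replaces given holes by holes that lie deep inside a source, where the new map is very close to $\pi$.

\begin{lemma}\label{step}
Let $F:U\to W$ be perforated, with finitely many holes and with a source $P$ over $W$. Let $Y\subset W$ be compact. Suppose that each point of each hole is joined to $P$ by a path whose image under $F$ lies in $Y$ and has diameter at most $\e$. Then for every $\delta>0$ there is a perforated map $G:U\to W$ with finitely many holes such that
\begin{enumerate}[(i)]
\item $G=\pi$ on $P(\frac14)$, $|G-\pi|<\delta$ on $P(\frac12)$, and the holes lie in $P(\frac12)\sm P(\frac14)$,
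\item $|G-F|<\e+\delta$,
\item $G=F$ outside a compact set that contains the holes of $G$ and is mapped by $F$ into the $\delta$-neighbourhood of $Y$.
\end{enumerate}
\end{lemma}

\bp
Let $\eta$ be small compared with $\delta$ and with the distance of $Y$ from $\RR^m\sm W$. The set $P^*=W\times\{|z|\le\frac12\}$ is closed in $U$, because $F$ is continuous and takes values in $W$.

Cover the holes by finitely many balls $B_i\subset U\sm P^*$, centred in the holes, on which $F$ oscillates by less than $\eta$. An initial part of one of the given paths is a path $\ga_i:[-1,0]\to U\sm P^*$ from the centre of $B_i$ to a point $(v_i,z_i)\in P$. Continue it inside $P$ by
\[
\ga_i(s)=\big(F(\ga_i(-s)),z_i\big)\qquad(0\le s\le1).
\]
Then $\alpha_i=F\circ\ga_i$ is an even function, and its range is a subset of $Y$ of diameter at most $\e$. Perturb the $\ga_i$ to disjoint smooth arcs and thicken them. We get disjoint closed tubes $\tau_i\subset U\sm P^*$, with coordinates $(s,w)\in[-1,1]\times\ol{B^{n-1}}$, such that $|F(s,w)-\alpha_i(s)|<\eta$, the end $s=-1$ lies in $B_i$, and the half $s\ge0$ lies in $P$. Put $F_1=F$ outside the tubes, and
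\[
F_1(s,w)=F(s,w)-\alpha_i(s)+\alpha_i\big(\max(|s|,1-|w|)\big)\qquad\text{on }\tau_i .
\]
As $\alpha_i$ is even, $F_1=F$ on $\partial\tau_i$. So $F_1$ is continuous, and $|F_1-F|\le\e$.

We claim that every point of the holes and the tubes is joined to $P^*$ by a path on which $F_1$ stays within $O(\eta)$ of a single point of $Y$.

Observe first that a path with endpoints outside the open tubes can be led round them. We may assume that it passes through tubes only finitely many times. If $s$ ranges over an interval $I$ during a passage through $\tau_i$, replace this passage by a path in $\partial\tau_i\cap\{s\in I\}$, which is connected since $n\ge3$. On the new path $F_1=F$, and every value is within $2\eta$ of a value of $F$ on the old path.

A point of $\tau_i$ lies in a connected layer $\{\max(|s|,1-|w|)=\sigma\}$, on which $|F_1-\alpha_i(\sigma)|<\eta$. This layer contains a point with $s=\sigma$ and $|w|=1$, and that point is in $P$. From there we follow the fibre of $\pi$ to $P^*$, going round the tubes. A point of a hole outside the tubes lies in some $B_i$. We first join it in $B_i$ to the end $s=-1$ of $\tau_i$, again going round the tubes. This proves the claim.

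Let $M$ be a small open neighbourhood of the holes and the tubes, with compact closure in $U\sm P^*$, such that the claim holds for all its points and $F(M)$ is within $O(\eta)$ of $Y$. Apply Lemma~\ref{perforate} to $F_1$ and $A=U\sm M$, with $\Phi$ obtained from $F'$. We get a map $F_2$ with $|F_2-F_1|<\eta$ and with finitely many holes, on each of which it oscillates by $O(\eta)$.

By the claim, each new hole can be joined to a point of $P$ with $|z|=\frac38$ by an arc that avoids $W\times\{|z|\le\frac14\}$ and on which $F_2$ stays within $O(\eta)$ of a point of $Y$. We can make these arcs disjoint and lead them round the other holes. Enclose each hole and its arc in a thin connected open set, these sets being disjoint. By (F2) there is a diffeomorphism $\phi$, compactly supported in these sets, such that $\phi^{-1}$ moves the holes into $P(\frac12)\sm P(\frac14)$. Put $G=F_2\circ\phi$. Then $|G-F_2|=O(\eta)$, and $F_2=\pi$ on $P^*$. So (i)--(iii) hold, and $G$ takes values in $W$, if $\eta$ is small enough.
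\ep

\begin{statement}\label{fill}
Let $U$ be connected, and let $F:U\to W$ be perforated, with finitely many holes and with a source $P$ over $W$. Then there is a submersion $f:U\to W$ that equals $F$ outside a compact subset of $U$.
\end{statement}

\bp
Join the holes to $P$ by paths, and let $Y$ be the image of the holes and the paths. Put $\delta_j=c\,16^{-j}$, where $c>0$ is so small that the closed $c$-neighbourhood $Y^*$ of $Y$ lies in $W$. Put $U_j=P(2\cdot4^{-j})$ for $j\ge1$.

Lemma~\ref{step} with $\delta=\delta_1$ yields a map $F_1$. Suppose that $F_j$ equals $\pi$ on $P(4^{-j})$, has its holes in $U_j$, and satisfies $|F_j-\pi|<\delta_j$ on $U_j$. Then each point of a hole is joined to $P(4^{-j})$ by a path in a fibre of $\pi$, and the image of this path under $F_j$ has diameter at most $2\delta_j$. So we can apply Lemma~\ref{step} on $U_j$, with the source $P(4^{-j})$, $\e=2\delta_j$ and $\delta=\delta_{j+1}$. This gives a map $F_{j+1}$ with the corresponding properties. It equals $F_j$ outside $U_j$, and $|F_{j+1}-\pi|<4\delta_j$ on $U_j$. By (iii) and induction, all changes after the first take place at points whose $v$-coordinate is within $3\sum\delta_j<c$ of $Y$. Thus they take place in the compact set $Y^*\times\{|z|\le\frac12\}$.

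Let $f=\lim F_j$. Near a point outside $W\times\{0\}$ the sequence stabilizes, so $f$ is a smooth submersion there. On $U_j\sm U_{j+1}$ we have $f=F_{j+1}$ and $|z|\ge2\cdot4^{-j-1}$. Hence $|f-\pi|\le16c|z|^2$ on $U_1$. Therefore $f$ is differentiable at the points of $W\times\{0\}$ too, with derivative $\pi$.
\ep

For maps into a spherical shell, it is enough to have sources over the two rims.

\begin{statement}\label{rims}
Let $0<a<a'<b'<b$ and $W=\{a<|v|<b\}$. Let $U$ be connected, and let $F:U\to W$ be perforated, with finitely many holes and with sources $P^-$ over $\{a<|v|<a'\}$ and $P^+$ over $\{b'<|v|<b\}$. Then there is a submersion $f:U\to W$ that equals $F$ outside a compact subset of $U$.
\end{statement}

\bp
We stretch a part of $P^-$ over almost all of $W$, and connect the top of the resulting bump to $P^+$ by a ridge.

Join the holes and $P^+$ to $P^-$ by arcs. Choose $a<r_1<r<a'$ and $b'<R_1<R<R_2<b$ so that $r<|F|<R_1$ on the holes and these arcs. Put
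\[
\Sigma=\{|v|=r,\ z=0\}\subset P^-,\qquad Q^+=\{R_1<|v|<R_2,\ |z|<\tfrac12\}\subset P^+ .
\]
Prolonging the arcs inside $P^-$ and $P^+$, we obtain a compact connected set $X$ disjoint from $\ol{Q^+}$, with $r<|F|<R$ on $X\sm\Sigma$. It contains $\Sigma$, the holes, and a smooth arc $\ga$ from $\Sigma$ to a point $q\in P^+$ with $|F(q)|>R_1$. Put $\Gamma=\Sigma\cup\ga$. Let $M$ be a connected open neighbourhood of $X$, disjoint from $\ol{Q^+}$, on which $r_1<|F|<R$.

Consider the horn
\[
Z=\{(v,z)\in P^-:|v|\le r,\ |z|\le(r-|v|)/2r\},
\]
which is closed in $U$ and meets $X$ only in $\Sigma$. Let $\psi:(a,r]\to(a,R]$ be a diffeomorphism with $\psi(s)\ge s$ that is the identity except very near $r$. By Tietze's theorem there is a continuous $\lambda:U\to[0,1]$ with compact support in $M$ and $\lambda^{-1}(1)=\Gamma$, such that $\rho=|F|+\lambda(R-|F|)$ equals $\psi(|F|)$ on $Z$. Put $\tilde F=\rho F/|F|$. For $R_1<R'<R$, the set
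\[
Q^-=\{(v,z)\in P^-:|v|<r,\ r_1<\psi(|v|)<R',\ |z|<(r-|v|)/4r\}
\]
is a source of $\tilde F$ over $W^-=\{r_1<|v|<R'\}$, and $\ol{Q^-}\subset\inter Z$. Also, $Q^+$ is a source of $\tilde F$ over $W^+=\{R_1<|v|<R_2\}$. Let $V^\pm$ be the component of $\tilde F^{-1}(W^\pm)\sm\ol{Q^\mp}$ containing $Q^\pm$. Let $K\subset M$ be a compact neighbourhood of the holes and of the support of $\lambda$. We claim that $K\sm\ol{Q^-}\subset V^+\cup V^-$ if $R'$ is close to $R$.

We have $\rho=R$ on $\Gamma$, and $R_1<\rho\le R$ on the fibre of $\pi$ in $P^+$ through $q$. So $\Gamma\subset V^+$. Let $M_1\subset M$ be a connected open neighbourhood of $\Gamma$ on which $\rho>R_1$. From a point of $M_1\sm\ol{Q^-}$ move in $M_1$ until $\Gamma\cup Z$ is first reached. If we arrive in $Z$, continue to $\Sigma$ by increasing $|v|$ with $z/(r-|v|)$ fixed. This path avoids $\ol{Q^-}$, so $M_1\sm\ol{Q^-}\subset V^+$. Next, $M\sm\Gamma$ is connected by (F4). So $K\sm M_1$ lies in a compact connected subset of $M\sm\Gamma$ that contains a point of $P^-$ with $z=0$ and $|v|<r$. If $R'$ is close to $R$, then $r_1<\rho<R'$ on this set, so it lies in $V^-$. The claim follows.

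Let $A$ be the union of $U\sm\inter K$ and small closed neighbourhoods of $\ol{Q^\pm}$. Near $A$ we have $\tilde F'=\Lambda F'$, where $\Lambda$ is the identity matrix or the derivative of $v\mapsto\psi(|v|)v/|v|$ at $F$. These matrices are positive definite, and such matrices form a convex set. So $\Lambda$ extends to $U$, and $\tilde F$ satisfies the assumptions of Lemma~\ref{perforate}. Apply Lemma~\ref{distribute} to $\tilde F$, $V^\pm$, $W^\pm$ and $Q^\pm$, with $E=\emptyset$ and $\e$ so small that the values stay in $W$. Then apply Statement~\ref{fill} on each of the two resulting sets.
\ep

\section{The rest of the proof of Theorem~\ref{main}}\label{secrest}

Let $g$ be given by Statement~\ref{first}. Let $C$ be the set of points of $\Om$ near which $g$ is not a smooth submersion. It is closed in $\Om$. By Statement~\ref{first}, $d(y)=o(|y-x|)$ when $y\in C$ tends to $x\in H$. We shall supply the points of $C$ with pairs of sources as in Statement~\ref{rims}.

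\begin{definition}\upshape
A \textsl{ring} of level $r>0$ is a smooth sphere $\Sigma\subset\Om\sm C$ that $g$ maps diffeomorphically onto $\{|v|=r\}$, and on which $g':\Sigma\to\EE$ is null-homotopic. Let $y\in\Om$ and $d(y)\le s\le1$. A \textsl{frame} of size $s$ at $y$ is a pair of rings $\Sigma^-,\Sigma^+\subset B(y,s)$ of levels $r<|g(y)|<R$, both of which meet the closure of the component $O$ of $B(y,s)\cap\{r<|g|<R\}$ that contains $y$.
\end{definition}

Rings have codimension $k+1\ge2$. The bundle $\ker g'$ is trivial over a ring of level $r$. So the ring has arbitrarily thin neighbourhoods that are sources over shells $\{\,||v|-r|<\eta\}$, in which it is the set $\{|v|=r,\ z=0\}$. In particular, the rings of a frame can be moved to slightly smaller $r$ and slightly larger $R$, and this only enlarges $O$.

\begin{lemma}\label{frames}
Let $x\in H$ and $\e>0$. Every $y\in C$ close enough to $x$ has a frame of size $\e|y-x|$.
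\end{lemma}

\bp
Let $y_l\in C$ tend to $x$, and put $t_l=|y_l-x|$. It suffices to find such frames along a subsequence, so we may assume that $(y_l-x)/t_l\to\xi$. Then $\xi\in T_x$. The maps $g_l(\zeta)=g(x+t_l\zeta)/t_l$ converge to $g'(x)$ locally uniformly, and in the $C^1$ sense on compact subsets of $\RR^n\sm T_x$. Choose $\theta>0$ so that the disc
\[
\{\xi+w:w\in N_x,\ |g'(x)w|\le2\theta\}
\]
lies in $B(\xi,\e/2)$. For large $l$, this disc contains a ring of level $\theta$ for $g_l$, and $|g_l|<\theta$ on the part of the disc inside the ring.

Scale back, and put $s=\e t_l$ and $R=\theta t_l$. We get a ring $\Sigma^+\subset B(y_l,s)$ of level $R$. It lies in the closure of the component $O'$ of $B(y_l,s)\cap\{|g|<R\}$ containing $y_l$. As $d(y_l)=o(t_l)$, the set $O'$ contains a point $x'\in H$. By Statement~\ref{first}, the restriction of $g$ to $x'+N_{x'}$ is a $C^1$ diffeomorphism near $x'$. So a small punctured disc about $x'$ in this plane is a union of rings of all small levels.

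The set $O'\sm H$ is connected. Join $y_l$ in it to this punctured disc and to the collar of $\Sigma^+$ on which $|g|<R$. Let $r>0$ be smaller than $|g|$ on both paths, and let $\Sigma^-$ be the ring of level $r$ in the disc. This is the required frame.
\ep

We now construct $f$. Every source below is chosen so that its coordinates extend to a neighbourhood of its closure.

\medskip
\noindent\textsl{The large sources.}
By Lemma~\ref{frames} there is an open set $E$ with $\ol E\subset\Om$ that contains all points of $C$ without a frame. At each point of $C\sm E$ choose a frame whose size is less than twice the infimum of the possible sizes. Write $C\sm E$ as a locally finite union of compact sets and take a finite subcover of each. We obtain points $y_i$ with no accumulation point in $\Om$, frames $(\Sigma_i^-,\Sigma_i^+)$ at them with data $s_i,r_i,R_i,O_i$, and compact sets $C_i\subset O_i\cap C$ that cover $C\sm E$. By Lemma~\ref{frames},
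\begin{equation}\label{small}
s_i=o(|y_i-x|)\quad\text{along any subsequence with }y_i\to x\in H.
\end{equation}
In particular, the balls $B(y_i,2s_i)$ are locally finite at the points of $\Om$.

Moving the rings, we may assume that all their levels are distinct, so that they are disjoint. They also avoid $C$. By (F4) there is a compact connected set $X_i\subset O_i\cup\Sigma_i^-\cup\Sigma_i^+$ that contains $\Sigma_i^\pm$ and a neighbourhood of $C_i$, and avoids the rings of the other frames. Surround $\Sigma_i^-$ and $\Sigma_i^+$ by sources $P_i^-$ and $P_i^+$ over the shells $||v|-r_i|<\eta_i$ and $||v|-R_i|<\eta_i$, where $\eta_i<\min(r_i,(R_i-r_i)/2)$. We make them so thin that all their closures are disjoint, and that $\ol{P_i^\pm}$ lies in $B(y_i,s_i)\sm C$ and avoids $X_j$ for $j\ne i$. Put
\[
P_i=P_i^-\cup P_i^+,\qquad W_i=\{r_i-\eta_i<|v|<R_i+\eta_i\},\qquad D_i=B(y_i,2s_i).
\]
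Let $M_i$ be an open neighbourhood of $X_i$ in $D_i\cap g^{-1}(W_i)$ that avoids $\ol{P_j}$ for $j\ne i$.

\medskip
\noindent\textsl{The small sources.}
The set $Y=\Om\sm(E\cup\bigcup_i\inter X_i)$ is closed in $\Om$ and avoids $C$. Cover it by a locally finite family of sources $Q$, which we call \textsl{charts}, and choose compact sets $K_Q\subset Q$ that still cover $Y$. We take the charts so small that
\[
\diam Q<\tfrac12\inf_Qd,\qquad\diam g(Q)<\inf_Qd^2,
\]
and that $Q\subset M_i$ whenever $Q$ meets $X_i$.

Going through the charts one by one, choose in each finitely many discs $\ol W\times\{z\}$, where the open balls $W$ cover $g(K_Q)$. These discs can be taken disjoint from each other, from the earlier discs, and from the annuli $\{z=0\}$ of the $\ol{P_i^\pm}$. Indeed, the earlier discs and the annuli are transversal to the fibres of $g$, so they meet each fibre of $Q$ in a discrete set.

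Thicken the discs inside their charts to sources, and shrink the $P_i^\pm$ in the $z$-direction, so that all closures are disjoint. For each new source $P_\alpha$ let $W_\alpha$ be its ball $W$, and put $D_\alpha=\{y\in\Om:\dist(y,P_\alpha)<d(y)/2\}$. From now on Greek indices run through both families, and $i$ through the first.

\medskip
\noindent\textsl{Every point is supplied.}
Let $V_\alpha$ be the component containing $P_\alpha$ of
\[
\big(D_\alpha\cap g^{-1}(W_\alpha)\big)\sm\bigcup_{\beta\ne\alpha}\ol{P_\beta}.
\]
This makes sense for the large sources too. A small source whose closure meets $X_i$ can be circumvented inside $M_i$, so $P_i^-$, $P_i^+$ and all points of $X_i$ outside the closed small sources lie in one component. The $V_\alpha$ are relatively compact in $\Om$ and form a locally finite family there.

Now let $y\in Y$ be outside all the $\ol{P_\alpha}$, say $y\in K_Q$. Follow the fibre of $Q$ through $y$ towards a disc whose ball contains $g(y)$. Stop at the first contact with the closure of a source that lies over an open set containing $g(y)$, and enter this source along the fibre. Say that it belongs to $P_\alpha$. By the bound on $\diam Q$, the path stays in $D_\alpha$. Any earlier contact with a closed source occurs over the boundary of its base, so it is removed by an arbitrarily small change of the $v$-coordinate. Hence $y\in V_\alpha$. We have shown that $E$, the $V_\alpha$ and the $\ol{P_\alpha}$ cover $\Om$.

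\medskip
\noindent\textsl{Filling the holes.}
Let $A$ be the union of small disjoint closed neighbourhoods of all the closed sources. Near each of them $g'$ is null-homotopic, and $\EE$ is connected, so $g'$ extends from a neighbourhood of $A$ to a map $\Om\to\EE$. Apply Lemma~\ref{distribute} to $g|_\Om$ with $\e<\min(|g|,d^2,1)$. On the resulting sets $U_\alpha$ apply Statement~\ref{fill} for the small sources and Statement~\ref{rims} for the large ones. We obtain a continuous map $f_0:\Om\to\RR^m\sm\{0\}$ that is a submersion outside the remaining holes, which lie in $E$. Put $f_0=0$ on $H$.

On $U_\alpha$ both $f_0$ and $g$ take values in $W_\alpha$. So $|f_0-g|\le3d^2$ outside the sets $U_i$ of the large sources. Since $R_i\le2\sup_{B(y_i,s_i)}d\le4s_i$, we have $|f_0-g|\le16s_i$ on $U_i$. Let $y\to x\in H$ with $y\in U_i$, $i=i(y)$. Each $U_i$ is relatively compact in $\Om$, so $i\to\infty$. The points $y_i$ are bounded and can accumulate only on $H$, so $s_i\to0$ by (\ref{small}). As $|y-y_i|<2s_i$, it follows that $y_i\to x$, and (\ref{small}) gives $s_i=o(|y-x|)$. Thus $f_0-g=o(|y-x|)$ at every $x\in H$. So $f_0'(x)=g'(x)$ exists and has rank $m$.

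The remaining holes form a locally finite family in $\RR^n$, since $\ol E\subset\Om$. By Statement~\ref{first}, $\Om\sm\ol{B(0,R)}$ is connected for every $R$. So we can attach to these holes disjoint smooth rays in $\Om$ that avoid the other holes and are locally finite in $\RR^n$. By (F3) there is a smooth embedding $\phi:\RR^n\to\RR^n$ that omits the holes, is the identity near $H$, and maps $\Om$ into $\Om$. Then $f=f_0\circ\phi$ is a submersion with zero set $H$. This completes the proof of Theorem~\ref{main}.
\ep

\noindent\textbf{Proof of Corollary~\ref{cor} }
(i) The proof of (a) and (b) in Lemma~\ref{necessary} uses only the stated properties of $g$. A smooth link is the regular zero set of a smooth map to $\RR^2$, as it bounds a Seifert surface.

(ii) Let $m=1$. Let $H$ consist of the hyperplane $x_n=0$ and the boundaries of the solid cylinders
\[
(x_1-2^{-j})^2+(x_n-4^{-j})^2\le8^{-2j}\qquad(j\ge2).
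\]
Put $u=-1$ inside the cylinders and $u=\operatorname{sign}x_n$ elsewhere. Since $n\ge3$, every complementary component contains a half-line.

Let $m\ge2$. Let $H$ consist of $\RR^k\times\{0\}$ and one small round $k$-sphere about the centre of each ball $B_j=B(2^{-j}e_1+4^{-j}e_n,8^{-j})$, $j\ge2$. Outside these balls let $u$ be the normalized projection to $\RR^m$, which is null-homotopic on $\partial B_j$. The map $(w,w')\mapsto(|w|^2-1,w')$ on $\RR^{k+1}\times\RR^{m-1}$ has the unit $k$-sphere as its regular zero set. On a large sphere it omits the direction $-e_1$, so it is null-homotopic there too. Hence $u$ can be extended into $B_j\sm H$ so that near the $k$-sphere it is a rescaled copy of this map, normalized.

In both cases the conditions of Theorem~\ref{main} hold, and $H$ is not locally connected at the origin.
\ep

\noindent\textbf{Remark }
The excluded case $m=n$ is elementary. A level set is then closed and discrete, and for $n=1$ it has at most one point. For $n\ge2$ every closed discrete set occurs. Indeed, the map $(e^{x_1+ix_2}-1,x_3,\dots,x_n)$ and its restrictions to the slabs $\{a<x_2<b\}$ have zero sets of every countable cardinality. Each slab is diffeomorphic to $\RR^n$, and closed discrete sets of equal cardinality are equivalent under a diffeomorphism of $\RR^n$.

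\medskip

For $m\ge2$ our construction does not make $f$ smooth outside $H$, which leads to the following problem.

\begin{problem}
Let $2\le m<n$. Which of the sets in Theorem~\ref{main} are level sets of a submersion that is smooth outside the set?
\end{problem}

\end{document}
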